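\documentclass[preprint]{elsarticle}

\usepackage{amsmath,amssymb}

\newdefinition{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newproof{proof}{Proof}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\pmat}{\mathrm{pm}}
\newcommand{\tv}{\mathrm{tv}}

\begin{document}

\title{Remoteness of Latin squares:\\ transversals and orthogonal mates are NP-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The rows of a Latin square of order $n$ form a permutation code, whose remoteness is $n-1$ or $n$ according as the square does or does not have a transversal. In this paper, we prove that it is NP-complete to decide which case occurs. We first give general methods for completing labelled partial Latin squares. We then use them to show that the existence of a transversal is NP-complete and that counting transversals is \#P-complete. We finally show that it is NP-complete to decide whether a Latin square has an orthogonal mate, even if its order is odd. Thus both the stability number and the chromatic number of a Latin square graph are NP-hard to compute.
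\end{abstract}
\maketitle

\section{Introduction} \label{sec:intro}

Let $d$ be the Hamming distance on the symmetric group $S_n$. The {\em remoteness} \cite{CG12} and the {\em covering radius} of a nonempty code $C \subseteq S_n$ are
$$
    r(C) = \min_{\pi \in S_n} \max_{c \in C} d(\pi,c), \qquad
    \mathrm{cr}(C) = \max_{\pi \in S_n} \min_{c \in C} d(\pi,c).
$$
The sharply transitive codes are exactly the sets of rows of Latin squares of order $n$. A {\em transversal} of a Latin square is a set of $n$ entries with distinct rows, distinct columns and distinct symbols. The square has an {\em orthogonal mate} if and only if its entries can be partitioned into transversals. If $C$ is the set of rows of a Latin square, then $r(C) = \mathrm{cr}(C) = n-1$ when there is a transversal, while $r(C) = n$ and $\mathrm{cr}(C) = n-2$ when there is none \cite{CG12,CW05}.

The study of transversals and mates goes back to Euler; see \cite{Wan11} for a survey. For the table of a finite group, both exist if and only if the Sylow $2$-subgroups are trivial or non-cyclic. This is the Hall--Paige conjecture \cite{HP55}, proved in \cite{BCCSZ20,Eva09,Wil09}. For arbitrary Latin squares, Ryser's conjecture predicts a transversal whenever $n$ is odd, and Montgomery \cite{Mon23} has shown that a partial transversal of size $n-1$ exists for all large $n$. One might therefore hope for a criterion of Hall--Paige type which applies to all Latin squares. We show that no efficient criterion exists, unless $\mathrm{P} = \mathrm{NP}$.

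\begin{theorem} \label{th:transversal}
It is NP-complete to decide whether a given Latin square has a transversal. Counting the transversals of a given Latin square is \#P-complete under polynomial-time Turing reductions.
\end{theorem}

\begin{theorem} \label{th:mate}
It is NP-complete to decide whether a given Latin square has an orthogonal mate. This remains true if the order is required to be odd, or required to be even.
\end{theorem}

To the best of our knowledge, the complexity of all three problems was open. Hardness was known for less rigid objects: for completing partial Latin squares \cite{Col84}, for rainbow matchings in edge-coloured graphs \cite{LP14}, and for counting complete mappings of arbitrary multiplication tables \cite{HHS04}. The difficulty with a full Latin square is that a hard instance embedded in it is normally bypassed by the other entries. Indeed, by Montgomery's theorem, any obstruction must disappear as soon as one row may be left out.

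Our obstruction is a congruence of the kind used by Euler, which is now called the $\Delta$-lemma \cite{EW08,Eva06,WW06}. Egan and Wanless \cite{EW08,EW12} forced transversals through given entries by making the sum in that congruence extremal; see also \cite{GW26}. We use their idea, and arrange for the entries of extremal weight to form an arbitrary instance of three-dimensional matching. Every solution of the instance occupies the same rows, columns and symbols. Hence the rest of the transversal, or of the mate, can be built into the square without knowing a solution.

\section{Results for all labelled squares} \label{sec:general}

We treat rows, columns and symbols symmetrically, as three {\em types} of {\em points}. A {\em triple} consists of one point of each type. A set of triples is {\em linear} if any two of them share at most one point, and it is a {\em matching} if they are pairwise disjoint. A Latin square of order $n$ is thus a linear set of $n^2$ triples on $n$ points of each type, and a transversal is a matching in it which covers all points.

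A {\em trade} is a pair $(T,T')$ of linear sets of triples which cover the same pairs of points. Each point then lies in as many triples of $T$ as of $T'$. If a Latin square $L$ contains $T$, then $(L \setminus T) \cup T'$ is again a Latin square.

\begin{definition}
Let every point carry a {\em label} in $\Z_m$, and let $\lambda(S)$ be the sum of the labels in a set $S$ of points. A triple $t$ is {\em neutral} if $\lambda(t) = 0$. A set $S$ of points is {\em balanced} if it has equally many points of each type and $\lambda(S) = 0$.
\end{definition}

A {\em weight function} assigns to each triple $t$ an integer $w(t) \equiv \lambda(t) \pmod m$. We extend it additively to sets of triples. The $\Delta$-lemma is the observation that every transversal $N$ of a Latin square with point set $\Omega$ satisfies
\begin{equation} \label{eq:delta}
    w(N) \equiv \lambda(\Omega) \pmod m.
\end{equation}

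Throughout, ``construct'' means in time polynomial in $m$ and the size of the input. Constructions may add new labelled points. We begin with a simple absorber.

\begin{lemma} \label{lemma:absorber}
Given a nonempty balanced set $W$, we can construct a set $X$ of $3|W|$ new points and two matchings $F$, $F'$ of neutral triples such that:
\begin{enumerate}
\item $F$ covers exactly $W \cup X$, and $F'$ covers exactly $X$;
\item $F \cup F'$ is linear, and each of its triples has at most one point in $W$;
\item the only subsets of $F \cup F'$ which cover each point of $X$ exactly once are $F$ and $F'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $|W| = 3k$. For $i \in \Z_{4k}$, take a row $x_i$, a column $y_i$ and a symbol $z_i$, and put
$$
    f_i = \{x_i,y_i,z_i\}, \qquad f'_i = \{x_i,y_{i-1},z_{i-2}\}.
$$
Identify $W$, respecting types, with the union of the $f'_i$ with $4 \mid i$, and let $X$ consist of the remaining points. Let $F$ consist of all the $f_i$, and let $F'$ consist of the $f'_i$ with $4 \nmid i$. The first two properties are immediate.

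Each point of $X$ lies in one triple of $F$ and one of $F'$. So we may view $X$ as the edge set of a bipartite graph on $F \cup F'$. This graph is connected, because $f'_{4j+1}$ meets $f_{4j-1}$, $f_{4j}$, $f_{4j+1}$ and $f'_{4j+3}$ meets $f_{4j+1}$, $f_{4j+2}$, $f_{4j+3}$. The third property follows.

It remains to label $X$. Choose a rooted spanning tree and give label $0$ to the edges outside it. Working from the leaves to the root, label the edges of the tree so that all triples other than the root are neutral. The root is then neutral too, since $\sum_{f \in F} \lambda(f) - \sum_{f \in F'} \lambda(f) = \lambda(W) = 0$.
\end{proof}

We call $(F,F')$ an {\em absorber} for $W$. Its first use is to complete a partial square while planting most of a transversal. We need the theorem of T.~Evans \cite{Eva60} that a partial Latin square on at most $q/2$ points of each type can be embedded in a Latin square of order $q$. Its proof only uses bipartite matchings, so the embedding can be found in polynomial time.

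\begin{proposition} \label{prop:plant}
Let $m \ge 4$ be even, and let $P$ be a linear set of neutral triples on a point set $U$. Let $U_0 \subseteq U$ have equally many points of each type, with $\lambda(U_0) = m/2$. Then we can construct a Latin square $L \supseteq P$ of neutral triples such that $L \setminus P$ contains a matching which covers exactly the points outside $U_0$.
\end{proposition}

\begin{proof}
For each $v \in U \setminus U_0$, form a neutral triple from $v$ and two new points. Let $N_1$ be the resulting matching and let $U_1$ be the enlarged point set. Then $U_1$ has equally many points of each type, and $\lambda(U_1) = m/2$.

Choose an odd number $q_0 > |U_1|$. Add a set $W$ of new points so that, in $U_1 \cup W$, each label occurs exactly $q_0$ times in each type. We have $\lambda(U_1 \cup W) = 3q_0 \binom{m}{2} = m/2$ in $\Z_m$, so $W$ is balanced. Let $(F,F')$ be an absorber for $W$.

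Call $(x,y,z) \in \Z_m^3$ a {\em pattern} if $x+y+z = 0$. The labels of a neutral triple form a pattern. Let $h = |P| + |N_1| + |F|$. Add a matching $N_2$ of neutral triples on new points so that $F' \cup N_2$ has exactly $h$ triples of each pattern. Each label now occurs exactly $q = q_0 + hm$ times in each type.

The matching $N = N_1 \cup F \cup N_2$ covers exactly the points outside $U_0$. Each of its triples has at most one point in $U$, so $P \cup N$ is linear and $P \cap N = \emptyset$. At most $2h \le q/2$ triples of $P \cup N$ have a given pattern $(x,y,z)$. By Evans's theorem, they extend to a Latin square of order $q$ on the rows labelled $x$, the columns labelled $y$ and the symbols labelled $z$. Any two labels determine a pattern, so the union of these $m^2$ squares is the required square $L$.
\end{proof}

For mates, we need to embed a partial square together with a partition into matchings. Without labels, a polynomial embedding was obtained by Donovan and Yaz\i c\i{} \cite{DY14}. The idea of inserting prescribed entries by switching small subarrays of an algebraic design appears in their work and in that of Keevash \cite{Kee14}.

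\begin{proposition} \label{prop:embed}
Let $P$ be a linear set of neutral triples, partitioned into matchings called colour classes, and let $m' \in \{m,2m\}$. Then we can construct a Latin square $L \supseteq P$ of neutral triples and a partition of $L$ into transversals, such that each colour class lies in one of these transversals and different classes lie in different ones. The order of $L$ is $m'^2p^8$ for some odd prime $p$.
\end{proposition}

\begin{proof}
Append to each triple of $P$ its colour. Any two of the resulting quadruples share at most one entry. Let $p$ be the least odd prime exceeding the total number of points and colours. Assign to these objects distinct vectors $g_v \in \F_p^8$ of the form $(1,i,\ldots,i^7)$, so that any eight of them are linearly independent.

Let $\Gamma = \Z_{m'}^2 \times \F_p^8$. We label each element of $\Gamma$ by its first coordinate modulo $m$. Identify each point $v$ with an element $(a,0,g_v)$ which has the same label, and each colour $v$ with $(0,0,g_v)$. Define
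$$
    \theta(a,b,g) = (b,\,a+b,\,2g).
$$
Both $\theta$ and $\theta - 1$ are automorphisms of $\Gamma$. Hence
$$
    O = \{(x,\,y,\,-x-y,\,x+\theta y) : x,y \in \Gamma\}
$$
is an orthogonal array: any two positions take each pair of values exactly once. The first three positions of such an array form a Latin square, and the fourth partitions it into transversals. In $O$, all the triples are neutral. We shall modify $O$ so that it contains our quadruples.

For one of our quadruples $t = (x,y,z,u)$, let
$$
    V_t = \Z_{m'}^2 \times \langle g_x+g_y+g_z,\; g_u - g_x - 2g_y \rangle.
$$
This subgroup is invariant under $\theta$, and it contains $\epsilon_1 = x+y+z$ and $\epsilon_2 = u - x - \theta y$. Let $O_t$ consist of the members of $O$ whose first two entries lie in $x+V_t$ and $y+V_t$. Then $O_t$ is an orthogonal array on the four cosets $x+V_t$, $y+V_t$, $z+V_t$, $u+V_t$. Add $\epsilon_1$ to the third entry and $\epsilon_2$ to the fourth entry of every member of $O_t$. The new subarray covers the same pairs as $O_t$ and it contains $t$. Its triples are still neutral, because $\epsilon_1$ has label $0$.

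These modifications can be made simultaneously, provided that the subarrays $O_t$ are pairwise disjoint. Suppose that $O_t$ meets $O_{t'}$, where $t \ne t'$, and let $v$ be any entry of $t$. Projecting the corresponding entry of a common member to $\F_p^8$, we obtain a vector $g_v + \eta$, where
$$
    \eta = (\alpha-\beta) g_x + (\alpha-2\beta) g_y + \alpha g_z + \beta g_u
$$
for some $\alpha,\beta \in \F_p$. The vector $g_v + \eta$ also lies in the span of the four vectors assigned to $t'$. By linear independence, it only involves an entry common to $t$ and $t'$, and there is at most one such entry. So at most two of the four coefficients of $\eta$ are nonzero, which forces $\alpha = \beta = 0$. It follows that $v$ is an entry of $t'$. This holds for all four choices of $v$, which is a contradiction.
\end{proof}

The next result lets us remove a set $T$ from the square and leave prescribed gaps in the transversals.

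\begin{proposition} \label{prop:resolve}
Let $T$ be a linear set of neutral triples. Let $W_1,\ldots,W_h$ be nonempty balanced sets, and suppose that each point lies in as many sets $W_i$ as triples of $T$. Then we can construct a Latin square $L \supseteq T$ of neutral triples such that:
\begin{enumerate}
\item $L$ has a transversal;
\item $L \setminus T$ is partitioned into transversals and matchings $N_1,\ldots,N_h$, where $N_i$ covers exactly the points outside $W_i$.
\end{enumerate}
The order of $L$ can be made even, and it can be made odd if $m$ is odd.
\end{proposition}

\begin{proof}
For each point $v$, choose a bijection between the indices $i$ with $v \in W_i$ and the triples $t \in T$ containing $v$. Whenever $i$ corresponds to $t$, form a neutral triple $g(v,i,t)$ from $v$ and two new points. Let $Y$ be the set of all these new points. Let $Y_i$ (respectively $Y_t$) consist of those belonging to the triples $g(v,i,t)$ with a given $i$ (respectively $t$). The sets $Y_i$ partition $Y$, and so do the sets $Y_t$.

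Both $W_i \cup Y_i$ and $t \cup Y_t$ are disjoint unions of neutral triples, so $Y_i$ and $Y_t$ are balanced. Take absorbers $(F_i,F'_i)$ and $(F_t,F'_t)$ for them, on pairwise disjoint sets $X_i$ and $X_t$ of new points. Let $P$ consist of $T$, the triples $g(v,i,t)$ and the triples of all the absorbers. By Lemma~\ref{lemma:absorber}, $P$ is linear.

We colour $P$ and $P \setminus T$ as follows. The colours are the indices $i$, the triples $t \in T$, and one further colour $*$.
$$
\begin{array}{|l|c|c|c|c|c|c|}
\hline
 & t & g(v,i,t) & F_i & F'_i & F_t & F'_t \\ \hline
\hbox{first colouring} & t & i & * & i & t & * \\
\hbox{second colouring} & & t & i & * & * & t \\ \hline
\end{array}
$$
In both colourings, all colour classes are matchings. In both, colour $t$ covers $t \cup Y_t \cup X_t$, and colour $*$ covers $Y$ and all the sets $X_i$ and $X_t$. Colour $i$ covers $W_i \cup Y_i \cup X_i$ in the first colouring and $Y_i \cup X_i$ in the second.

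Apply Proposition~\ref{prop:embed} to $P$ with the first colouring. In the transversal containing a given colour class, replace that class by the class of the same colour in the second colouring. This gives the required partition of $L \setminus T$.
\end{proof}

\section{Remoteness of Latin squares} \label{sec:transversals}

\subsection{Preliminary results} \label{sec:preliminary}

By an {\em instance} we mean a linear set $H$ of triples on a point set $I$ with $K$ points of each type. We denote by $\pmat(H)$ the number of its {\em perfect} matchings, that is, those which cover $I$. Holyer \cite{Hol81} proved that it is NP-complete to decide whether a simple cubic graph has a proper $3$-edge-colouring. We use his theorem in the following form.

\begin{lemma} \label{lemma:instance}
Consider instances $H$ with $K \ge 9$ in which each point lies in exactly three triples. It is NP-hard to distinguish those which can be partitioned into three perfect matchings from those with no perfect matching.
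\end{lemma}

\begin{proof}
Let $G$ be a simple cubic graph. We may assume that no component is $K_4$, since $K_4$ is $3$-edge-colourable. By Brooks's theorem we can find a proper $3$-colouring of the vertices of $G$, and this takes polynomial time \cite{Lov75}. We identify the three vertex colours with the three types.

The points of $H$ are the pairs $(v,j)$, where $v$ is a vertex and $j \in \Z_3$, together with the edges of $G$. The point $(v,j)$ has the type of $v$, and the edge $uv$ has the type taken by neither $u$ nor $v$. The triples are the sets $\{(u,j),(v,j),uv\}$. They form a linear set in which each point has degree three, and $K$ is the number of edges of $G$.

The perfect matchings of $H$ correspond to the proper $3$-edge-colourings of $G$. If one exists, then adding $0$, $1$ or $2$ to all its edge colours gives three perfect matchings which partition $H$.
\end{proof}

We now associate a trade with any instance $H$ and any modulus $m \ge 6$. Give label $0$ to the rows and columns of $I$, and label $2$ to its symbols. Add one new row $a$ with label $-1$, and $B$ new rows with label $-2$. To each $e \in H$ assign one of these $B$ rows, denoted by $b_e$, so that two triples with a common column or a common symbol receive different rows.

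Fix $e = (r,c,s) \in H$ and write $b = b_e$. For $j \in \Z_{2m}$, take a column $c_j$ with label $-j$ and a symbol $s_j$ with label $j$. Here $c_0 = c$ and $s_2 = s$, while all the other $c_j$ and $s_j$ are new points, {\em private} to $e$. Let $T_e$ consist of the neutral triples
$$
\begin{array}{ll}
    (r,c_{2i},s_{2i}), \quad (b,c_{2i},s_{2i+2}) & (i \in \Z_m),\\[2pt]
    (r,c_{2i+1},s_{2i+1}), \quad (a,c_{2i},s_{2i+1}), \quad (a,c_{2i+1},s_{2i+2}) & (i \in \Z_m \setminus \{0\}).
\end{array}
$$
Let $T'_e$ consist of the following triples, with the weights shown.
$$
\begin{array}{|l|l|r|}
\hline
\hbox{Triple} & \hbox{Range} & w \\ \hline
e = (r,c_0,s_2) & & 2 \\
\alpha_i = (r,c_{2i},s_{2i+1}) & i \ne 0 & 1 \\
\beta_i = (r,c_{2i+1},s_{2i+2}) & i \ne 0 & 1 \\
\gamma_i = (a,c_{2i},s_{2i+2}) & i \ne 0 & 1 \\
\delta_i = (a,c_{2i+1},s_{2i+1}) & i \ne 0 & -1 \\
\nu_i = (b,c_{2i},s_{2i}) & \hbox{all } i & -2 \\ \hline
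\end{array}
$$
Each weight is congruent to the sum of the labels. We add a superscript $e$ to these names when needed. Put $T_H = \bigcup_e T_e$ and $T'_H = \bigcup_e T'_e$.

\begin{lemma} \label{lemma:trade}
The pair $(T_H,T'_H)$ is a trade, and $w(T'_H) = 0$. Every matching $N \subseteq T'_H$ satisfies
$$
    -2B-1 \le w(N) \le 2K+1.
$$
If $w(N) = 2K+1$, then $N$ contains a perfect matching of $H$ and a triple of weight $1$ in row $a$.
\end{lemma}

\begin{proof}
Start from $T_e$, which is linear, and exchange the symbols of rows $r$ and $b$ in every column $c_{2i}$. This is a trade, and it produces the triples $\nu_i$ and $(r,c_{2i},s_{2i+2})$. For each $i \ne 0$, rows $r,a$ and columns $c_{2i},c_{2i+1}$ now carry a $2 \times 2$ subsquare on the symbols $s_{2i+1},s_{2i+2}$. Exchanging its two symbols produces $\alpha_i$, $\beta_i$, $\gamma_i$ and $\delta_i$. Hence $(T_e,T'_e)$ is a trade.

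Every pair covered by $T_e$ contains a point private to $e$, except for $rc$, $rs$, $cs$, $bc$ and $bs$. No other $T_f$ covers one of these five pairs, by the linearity of $H$ and the choice of the rows $b_e$. So $(T_H,T'_H)$ is a trade. Also $w(T'_e) = 2 + 2(m-1) - 2m = 0$.

Finally, $N$ has at most one triple in each row. The weights are $1$ or $2$ in each of the $K$ rows of $I$, they are $\pm 1$ in row $a$, and they are $-2$ in the other $B$ rows. The triples of weight $2$ are exactly those of $H$. The remaining claims follow.
\end{proof}

\subsection{Existence and number of transversals}

Let $\tv(L)$ denote the number of transversals of a Latin square $L$.

\begin{proposition} \label{prop:count}
Let $H$ be an instance in which each point lies in fewer than $K$ triples, and let $e_0 \in H$. Then we can construct Latin squares $L$ and $L^-$ such that, for some integer $Q \ge 1$,
$$
    \tv(L) = Q \cdot \pmat(H), \qquad \tv(L^-) = Q \cdot \pmat(H \setminus \{e_0\}).
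$$
\end{proposition}

\begin{proof}
Let $m = 4K+2$. Apply K\"onig's edge-colouring theorem to the graph of column--symbol pairs of $H$. This allows us to choose the rows $b_e$ with $B \le K-1$.

In what follows, $r$, $c_j$, $s_j$ and $\gamma_1$ refer to $e_0$. The points $c_1$ and $s_1$ do not occur in $T_H$, and $T_H$ covers neither of the pairs $ac_0$ and $as_2$. Hence adding the three neutral triples
\begin{equation} \label{eq:extra}
    (r,c_1,s_1), \quad (a,c_0,s_1), \quad (a,c_1,s_2)
\end{equation}
to $T_H$ gives a linear set $P$. Let $U_0 = I \cup \gamma_1$. This union is disjoint, so $\lambda(U_0) = 2K+1 = m/2$.

Proposition~\ref{prop:plant} gives a Latin square $L_0 \supseteq P$ of neutral triples, with point set $\Omega$ say, and a matching $N_0 \subseteq L_0 \setminus P$ which covers exactly $\Omega \setminus U_0$. In particular $\lambda(\Omega) = m/2$. Let
$$
    L = (L_0 \setminus T_H) \cup T'_H,
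$$
and give weight $0$ to the triples outside $T'_H$. Let $Q$ be the number of matchings in $L$ which cover exactly $\Omega \setminus I$. One of them is $N_0 \cup \{\gamma_1\}$, so $Q \ge 1$.

If $N$ is a transversal of $L$, then $w(N) \equiv 2K+1 \pmod{4K+2}$ by (\ref{eq:delta}). Lemma~\ref{lemma:trade} gives $-(2K+1) < w(N) \le 2K+1$. Thus $w(N) = 2K+1$, and $N$ is the union of a perfect matching of $H$ and a matching which covers exactly $\Omega \setminus I$. Conversely, every such union is a transversal. Therefore $\tv(L) = Q \cdot \pmat(H)$.

The triple $e_0$ and the triples (\ref{eq:extra}) form a $2 \times 2$ subsquare of $L$. Let $L^-$ be obtained by exchanging its two symbols. The new triples are
$$
    (r,c_0,s_1), \quad (r,c_1,s_2), \quad (a,c_0,s_2), \quad (a,c_1,s_1),
$$
with weights $1,1,1,-1$. The bounds on the weights in each row still hold. So every transversal of $L^-$ contains a perfect matching of $H \setminus \{e_0\}$, and it does not contain $(a,c_1,s_1)$. Apart from this last triple, $L$ and $L^-$ have the same triples disjoint from $I$. Hence $\tv(L^-) = Q \cdot \pmat(H \setminus \{e_0\})$.
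\end{proof}

We can now prove Theorem~\ref{th:transversal}.

\begin{proof}
The two problems clearly belong to NP and \#P respectively. By Proposition~\ref{prop:count}, $L$ has a transversal if and only if $H$ has a perfect matching. So NP-hardness follows from Lemma~\ref{lemma:instance}.

For counting, we reduce from the problem of counting perfect matchings in a bipartite graph $G$, which is \#P-complete \cite{Val79}. Regard the two sides of $G$, which we may assume to have equal size, as rows and columns. Add a symbol $u'$ for each row $u$, and replace each edge $uv$ by the triple $(u,v,u')$. This preserves the number of perfect matchings.

Next, replace each of these triples by the triples of an absorber for its three points, ignoring labels. By Lemma~\ref{lemma:absorber}, the result is an instance $H_1$ with the same number of perfect matchings as $G$. Let it have $K_1$ points of each type.

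Finally, obtain $H$ by adding to $H_1$ an absorber $(F,F')$ for its whole point set, and choose $e_0 \in F$. Then $H$ is an instance with $K = 4K_1$, in which each point has degree at most $K_1+1 < K$. Its perfect matchings are $F$ and the unions of $F'$ with a perfect matching of $H_1$. Thus $\pmat(H) = \pmat(H_1)+1$ and $\pmat(H \setminus \{e_0\}) = \pmat(H_1)$. By Proposition~\ref{prop:count},
$$
    \pmat(H_1) = \frac{\tv(L^-)}{\tv(L) - \tv(L^-)}.
$$
\end{proof}

\begin{corollary} \label{cor:remoteness}
Given a sharply transitive code $C \subseteq S_n$, it is NP-complete to decide whether $r(C) = n-1$, and likewise whether $\mathrm{cr}(C) = n-1$.
\end{corollary}

\section{Orthogonal mates} \label{sec:mates}

\subsection{A trade of positive weight}

For mates, we replace the congruence used above by an averaging argument. If the total weight of the square is positive, then any partition into transversals contains one of positive weight. We therefore need a trade of positive total weight in which all matchings are light. The following one comes from cutting an equilateral triangle into nine equal triangles, in the manner of Dr\'apal \cite{Dra91}.

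Let $m = 3\ell$. Take new rows $0,1,2$, new columns $0,1,1',2$ and new symbols $0,1,1',2$. A point named $i$ or $i'$ receives the label $-i\ell$. Define
$$
T_0 = \begin{array}{c|cccc}
  & 0 & 1 & 1' & 2 \\ \hline
0 & 0 & 2 &    & 1 \\
1 & 2 & 1 & 1' & 0 \\
2 & 1' &  & 0  &
\end{array}
\qquad\qquad
T'_0 = \begin{array}{c|cccc}
  & 0 & 1 & 1' & 2 \\ \hline
0 & 2 & 1 &    & 0 \\
1 & 1' & 2 & 0 & 1 \\
2 & 0 &   & 1' &
\end{array}
$$
By inspection, $(T_0,T'_0)$ is a trade and all triples of $T_0$ are neutral. We give weight $\ell$ to the six triples
$$
    (0,0,2), \quad (0,1,1), \quad (0,2,0), \quad (1,0,1'), \quad (1,1',0), \quad (2,0,0),
$$
and weight $-\ell$ to the three triples
$$
    (1,1,2), \quad (1,2,1), \quad (2,1',1').
$$
These weights are congruent modulo $m$ to the sums of the labels.

\begin{lemma} \label{lemma:nine}
We have $w(T'_0) = m$, while every matching in $T'_0$ has weight at most $2\ell$.
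\end{lemma}

\begin{proof}
The first claim is clear. Three disjoint triples of weight $\ell$ would lie in three different rows, so they would include $(2,0,0)$. However, this triple meets both $(1,0,1')$ and $(1,1',0)$, which are the only triples of weight $\ell$ in row $1$.
\end{proof}

\subsection{Existence of mates}

We now prove Theorem~\ref{th:mate}.

\begin{proof}
Membership in NP is clear. Let $H$ be an instance as in Lemma~\ref{lemma:instance}, so that $|H| = 3K$. Put $\ell = 2K+1$ and $m = 3\ell$, which is odd. Form the trade $(T_H,T'_H)$ with a different row $b_e$ for each $e \in H$, and let
$$
    T = T_H \cup T_0, \qquad T' = T'_H \cup T'_0.
$$
We shall construct a Latin square containing $T'$ which has a mate if $H$ splits into three perfect matchings, and has no mate if $H$ has no perfect matching.

\textbf{Step 1:} partitioning $T' \setminus H$. Let $\sigma$ be the permutation of $\Z_m \setminus \{0\}$ with $\sigma(1) = -1$ and $\sigma(i) = i-1$ otherwise. For each $e \in H$ and each $i \ne 0$, take the sets
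\begin{equation} \label{eq:groups}
    \{\alpha^e_i,\, \delta^e_{\sigma(i)}\}, \qquad \{\beta^e_{\sigma(i)},\, \gamma^e_i,\, \nu^e_{i+2}\}.
\end{equation}
They have weight $0$, and they are matchings because $\sigma(i) \notin \{i,i+1\}$. Together they contain every triple of $T'_e$ exactly once, except for $e$ and $\nu^e_2$.

Choose $e,f \in H$ in different rows. Among the sets (\ref{eq:groups}), replace $\{\alpha^e_4,\delta^e_3\}$ and $\{\beta^f_3,\gamma^f_4,\nu^f_6\}$ by the single matching $\{\alpha^e_4,\beta^f_3,\nu^f_6\}$, which also has weight $0$. This releases the triples $\delta = \delta^e_3$ and $\gamma = \gamma^f_4$.

The $3K$ triples $\nu_2$, one for each member of $H$, are disjoint from each other and from $\gamma$, $\delta$ and $I$. Split them into three sets $D_1$, $D_2$, $D_3$ of size $K$. Take the four further matchings
$$
\begin{array}{ll}
    \{(1,1,2),\,(2,0,0)\}, & \{(1,2,1),\,(0,0,2)\},\\[2pt]
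    \{(2,1',1'),\,(0,2,0)\}, & \{(1,1',0),\,\delta\} \cup D_1.
\end{array}
$$
All four have weight $0$, the last one because $\ell - 1 - 2K = 0$. We call the matchings of weight $0$ chosen so far {\em closed}. The remaining triples of $T' \setminus H$ form three matchings
$$
    E_1 = \{(1,0,1'),\,(0,1,1),\,\gamma\}, \qquad E_2 = D_2, \qquad E_3 = D_3.
$$
These avoid $I$, and their weights are $2\ell+1$, $-2K$ and $-2K$. Each of these numbers is congruent to $-2K = -\lambda(I)$ modulo $m$.

\textbf{Step 2:} the square. Let $W_1,\ldots,W_h$ be the following balanced sets. For $j = 1,2,3$, the set $W_j$ consists of $I$ and the points of $E_j$. The other sets are the point sets of the closed matchings. Each point of $I$ lies in exactly three triples of $H$. Hence every point lies in as many sets $W_i$ as triples of $T'$, and so in as many sets $W_i$ as triples of $T$.

Let $L_0 \supseteq T$ and $N_1,\ldots,N_h$ be given by Proposition~\ref{prop:resolve}, with the order of $L_0$ odd or even as desired. Put
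$$
    L = (L_0 \setminus T) \cup T',
$$
and give weight $0$ to the triples outside $T'$. This completes the reduction.

\textbf{Step 3:} correctness. Suppose first that $H$ is the disjoint union of perfect matchings $H_1$, $H_2$, $H_3$. The matchings $H_j \cup E_j$ and the closed matchings partition $T'$, and their point sets are $W_1,\ldots,W_h$. Each of them forms a transversal of $L$ together with the corresponding $N_i$. Adding the transversals supplied by Proposition~\ref{prop:resolve}, we obtain a partition of $L$ into transversals. So $L$ has an orthogonal mate.

Conversely, suppose that $L$ is partitioned into transversals. The square $L_0$ has a transversal of neutral triples, so the sum of all the labels is $0$. By (\ref{eq:delta}), every transversal of $L$ has weight divisible by $m$. By Lemmas~\ref{lemma:trade} and~\ref{lemma:nine}, we have $w(L) = m > 0$. Hence some transversal $N$ has weight at least $m$. The same two lemmas give
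$$
    m \le w(N \cap T'_0) + w(N \cap T'_H) \le 2\ell + (2K+1) = m.
$$
Thus $w(N \cap T'_H) = 2K+1$, and $N$ contains a perfect matching of $H$. The theorem now follows from Lemma~\ref{lemma:instance}.
\end{proof}

\subsection{The Latin square graph}

The {\em Latin square graph} of a square $L$ of order $n$ has the triples of $L$ as vertices, two of them being adjacent when they share a point. It is strongly regular with parameters $(n^2,3(n-1),n,6)$, and it is the remoteness graph of \cite{CG12} for the rows of $L$. Its stable sets are the matchings in $L$. Theorems~\ref{th:transversal} and~\ref{th:mate} therefore give the following.

\begin{corollary} \label{cor:graph}
Given a Latin square graph on $n^2$ vertices, it is NP-complete to decide whether its stability number is $n$, and it is NP-complete to decide whether its chromatic number is $n$. In particular, both parameters are NP-hard to compute for strongly regular graphs.
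\end{corollary}

\paragraph{Remark} Unless $\mathrm{NP} = \mathrm{coNP}$, no system of polynomial-size, efficiently checkable certificates can account for all Latin squares without a transversal, or for all those without a mate. Unless $\mathrm{P} = \mathrm{NP}$, neither the number of transversals nor the maximum number of disjoint transversals can be approximated within any factor in polynomial time.

\paragraph{Remark} The squares in Proposition~\ref{prop:count} have even order, so our results do not decide Ryser's conjecture. If that conjecture holds, then the existence of a transversal is trivial for odd order and NP-complete for even order. Our codes are sharply transitive sets rather than groups, so we make no claim about the question on transitive groups raised in \cite{CG12}.

\end{document}
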